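\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\qmin}{q_{\min}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Derandomizing the LLL by restarts]{A deterministic algorithm for the Lov\'{a}sz Local Lemma without enumerating witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lov\'{a}sz Local Lemma (LLL) gives conditions under which a family of bad events can all be avoided, and the randomized algorithm of Moser \& Tardos (the MT algorithm) finds a configuration that avoids them. Harris (2019) derandomized this algorithm, together with the bounds on its output distribution, under Shearer's criterion with slack in the exponent. His proof, like its predecessors, enumerates in advance a family of witnesses that covers every way the MT algorithm could fail.

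We give a shorter, self-contained proof of Harris's theorem. The algorithm runs MT, stops at the first witness it has not seen before, adds this witness to a list, and starts again. One counting argument bounds both the number of restarts and the length of each run. No range lemma, enumeration procedure or threshold search is needed.
\end{abstract}

\maketitle

\section{Introduction}

In the variable version of the Lov\'{a}sz Local Lemma (LLL), a probability space $\Omega$ is given by independent variables $X(1), \dots, X(n)$ over an alphabet of size $\sigma$. There is a set $\mathcal B$ of $m$ \emph{bad-events}. Each event $B$ depends on a specified set of variables $\var(B)$ and has probability $p(B)$. A configuration $X$ is \emph{good} if every bad-event is false on it. The LLL supplies conditions on the probabilities and the overlaps under which good configurations exist; the weakest such condition in terms of the dependency graph is Shearer's criterion \cite{shearer}.

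Moser \& Tardos \cite{mt} proposed the following way to find a good configuration, and Kolipaka \& Szegedy \cite{ks} showed that it terminates almost surely whenever Shearer's criterion holds.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Sample all the variables
\While{$X$ is not good}
\State Pick a bad-event $B$ that holds on $X$, and sample the variables of $\var(B)$ afresh
\EndWhile
\end{algorithmic}
\caption{The MT algorithm}
\end{algorithm}

\subsection{Earlier derandomizations}
The standard way to derandomize MT goes back to \cite{moser, mt}. One lists a family of unlikely \emph{witnesses}, each describing a possible history of a resampling. One proves a \emph{range lemma}, which says that random choices avoiding the listed witnesses also avoid the infinitely many less likely ones. Such choices are then found by the method of conditional expectations.

Chandrasekaran, Goyal \& Haeupler \cite{cgh} made this efficient for unbounded degrees, by introducing partial witnesses and a slack $\eps$ in the exponent. Harris \cite{harris}, using the witness DAGs of \cite{hh}, extended it to Shearer's criterion. The recent treatment of Mishra \& Tsintsilidas \cite{feasible} also proceeds by enumeration and a range lemma. A different approach, due to Harvey, Srivastava \& Vondr\'{a}k \cite{hsv}, rounds the variables using the independence polynomial, but its runtime bound is only subexponential.

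The simplest form of Harris's result is as follows. As usual, conditional probabilities of the bad-events are assumed to be computable in polynomial time.

\begin{theorem}[{\cite[Theorem 1.1]{harris}}]
\label{thm-intro}
Fix $\eps \in (0,1)$. Suppose that $p(B) \geq 1/\poly(n)$ for all $B$, and that Shearer's criterion holds for the vector $p^{1-\eps}$. Then a good configuration can be found in deterministic polynomial time.
\end{theorem}

This is a consequence of his main theorem \cite[Theorem 3.4]{harris}, which has an explicit runtime and also derandomizes the \emph{MT-distribution}: the output nearly matches the known bound for the randomized algorithm on any given non-negative combination of auxiliary events.

\subsection{Our contribution and overview}
We give a new proof of that main theorem, with the same hypotheses, conclusion and runtime (Theorem~\ref{thm-main}), and deduce Theorem~\ref{thm-intro} from it.

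The idea is to let the MT algorithm find the witnesses that matter. We keep a list of witnesses, which we call \emph{records}. The random choices are fixed with regard to this list only, so that every listed record that occurs is \emph{heavy}, meaning that its probability is at least $1/K$ for a certain parameter $K$. There are at most $K$ heavy records in all. We then run MT, building each record in one step from at most two earlier ones. When an unlisted record appears, we add it to the list and restart.

The record that causes a restart is built from records that are listed and have occurred, and which are therefore heavy. So only $O(K^2)$ records can ever cause a restart, and one of the first $O(K^2)$ runs must succeed.

Since the list never has to be complete, several parts of the proof in \cite{harris} drop out:
\begin{itemize}
\item the high-weight and low-weight families of witness DAGs, with their range lemma (Lemma~3.1 and Corollary~3.2 there);
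\item the algorithm that enumerates these families, with its balanced decomposition and its proof of completeness (Appendix~B);
\item the search for the weight threshold, and the separate bounds on the low-weight family and on the sizes of the DAGs (most of Proposition~3.3).
\end{itemize}
Our algorithm handles no DAGs, and it is given neither $\eps$ nor $K$. Its analysis consists of two short lemmas and the count above.

The other ingredients are borrowed, and we reprove what we use. The resampling table is from \cite{moser, mt}, and counting witnesses by weight is from \cite{cgh}. Merging histories two at a time is the operational counterpart of the partial witnesses of \cite{cgh} and the collectible DAGs of \cite{hh}. Charging an auxiliary event at the first time it holds is from \cite{hss, harris-dist}, and the two-term potential in Lemma~\ref{lem-table} is from \cite{harris}. Adding constraints only as they are encountered is a familiar device in optimization \cite{dfj}; we are not aware of an earlier use of it for derandomizing MT.

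\subsection{Limitations}
Restarting is a sequential process. The paper \cite{harris} also has a parallel algorithm, under the additional hypothesis that the events are decided by small automata, and we do not reprove that result. We make no attempt to optimize the exponent in the runtime.

\subsection{Notation and conventions}
Besides $\mathcal B$, the input may include a set $\mathcal E$ of \emph{auxiliary events}, each with a variable set $\var(E)$, a probability $p(E)$ and a cost $c_E \geq 0$. We write $\mathcal A$ for the disjoint union of $\mathcal B$ and $\mathcal E$. As in \cite{harris}, we assume $0 < p(B) < 1$ for $B \in \mathcal B$; in particular $\var(B) \neq \emptyset$. Variables are only ever assigned values of positive probability.

A \emph{partial-expectations oracle} (PEO) returns the probability of any $A \in \mathcal A$ conditioned on given values for some of its variables. In particular, it can evaluate $A$ on a configuration. Its runtime $T \geq 1$ includes writing the query. Arithmetic operations have unit cost. We assume $|\mathcal A| \geq 2$, since a single event is handled directly by conditional expectations in $O(n \sigma T)$ time.

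\section{Background on witness DAGs and the MT algorithm}

\subsection{Witness DAGs and Shearer's criterion}
A \emph{witness DAG} (wdag) is a finite directed acyclic graph with nodes labeled by bad-events, in which two distinct nodes are joined by an edge exactly when their labels share a variable. Wdags are taken up to isomorphism, and the empty wdag is allowed. For $q: \mathcal B \to [0,1]$, let $w_q(G)$ be the product of $q$ over the labels of the nodes of $G$, and let $w = w_p$. The weight of a set of wdags is the sum of the weights of its members.

The vector $q$ satisfies \emph{Shearer's criterion} if the set of all wdags has finite $w_q$-weight. This is the definition used in \cite{harris}; see \cite{ks, hh} for its relation to Shearer's original formulation.

\subsection{The parameters of the main theorem}
For $A \in \mathcal A$, let $\mathfrak C_A$ be the set of wdags such that
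\begin{enumerate}
\item[(i)] the label of every sink shares a variable with $A$, and
\item[(ii)] if $A$ is auxiliary, then every label $B$ satisfies $\Pr_\Omega(B \cap \neg A) > 0$.
\end{enumerate}
(For auxiliary $E$, this set is written $\mathfrak C'_E$ in \cite{harris}.) For $\eps \in (0,1)$ and $E \in \mathcal E$, put
$$
W_\eps = \sum_{A \in \mathcal A} \sum_{G \in \mathfrak C_A} w(G)^{1-\eps}, \qquad \qquad \mu(E) = p(E) \, w(\mathfrak C_E).
$$
Each $\mathfrak C_A$ contains the empty wdag, so $W_\eps \geq |\mathcal A|$. The quantity $\mu(E)$ is the bound of \cite{harris-dist} on the probability that $E$ holds on the output of MT. A configuration $X$ is \emph{$\delta$-good} if it is good and
$$
\sum_{E \in \mathcal E \text{ true on } X} c_E \ \leq \ (1+\delta) \sum_{E \in \mathcal E} c_E \, \mu(E).
$$

The next estimate is needed only to pass from the main theorem to Theorem~\ref{thm-intro}; it is proved in Appendix~\ref{app}. A bad-event is \emph{isolated} if it shares no variable with any other, and $\qmin = \min_B q(B)$.

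\begin{proposition}
\label{prop-W}
Suppose that $\mathcal E = \emptyset$, that no bad-event is isolated, and that $p \leq q$, where $q^{1-\eps}$ satisfies Shearer's criterion. Then $W_{\eps/2} \leq 2m/(\eps \qmin^2)$.
\end{proposition}

\subsection{The resampling table}
A \emph{table} $R$ holds a value $R(i,j)$ for variable $i$ in each \emph{cell} $(i,j)$, where $j = 0,1,2,\dots$. It supplies the successive samples of each variable. In a \emph{random} table the cells are independent, and $R(i,j)$ is distributed as $X(i)$.

A \emph{test} is a pair $(A,h)$, with a label $A \in \mathcal A$ and a function $h : \var(A) \to \{0,1,2,\dots\}$. It \emph{involves} the variables $i \in \var(A)$ and \emph{occupies} the cells $(i,h(i))$. It \emph{passes} on $R$ if the values in these cells make $A$ true. A finite set $H$ of tests is \emph{compatible} with $R$ if all of them pass. Its weight $w(H)$ is the product of $p(A)$ over its tests $(A,h)$.

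If the tests of $H$ occupy disjoint cells, then $H$ is compatible with a random table with probability $w(H)$. When some cells have been fixed, the conditional probability is still a product over the tests, and we can compute it with $|H|$ calls to the PEO.

\section{Derandomization of MT by restarts}

Throughout this section, fix $\eps, \delta \in (0,1)$ with $W_\eps < \infty$.

Algorithm~\ref{alg-run} is the MT algorithm on a table $R$, with two pieces of bookkeeping. Each variable $i$ carries the set $H_i$ of tests that led to its current value. Also, each auxiliary event is marked the first time it holds. Ties are broken by a fixed rule.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Set $h(i) \gets 0$ and $H_i \gets \emptyset$ for all $i$. At all times, $X(i)$ stands for $R(i,h(i))$.
\While{a bad-event or an unmarked auxiliary event holds on $X$}
\State Pick such an event $A$, auxiliary if possible
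\State $H \gets \emptyset$ \label{line-init}
\State \textbf{for} $i \in \var(A)$ \textbf{do} $H \gets H \cup H_i$ \label{line-merge} \Comment{each of these steps is a \emph{merge}}
\State $H \gets H \cup \{ (A, h|_{\var(A)}) \}$ \Comment{a \emph{cap} by $A$}
\If{$A \in \mathcal E$}
\State Mark $A$
\Else
\State Set $H_i \gets H$ and $h(i) \gets h(i)+1$ for all $i \in \var(A)$ \Comment{resample $A$}
\EndIf
\EndWhile
\State \Return $X$
\end{algorithmic}
\caption{The MT algorithm with records}
\label{alg-run}
\end{algorithm}

A \emph{record} is the empty set, or any set produced by a merge or a cap when this algorithm runs on some table. For $E \in \mathcal E$, an \emph{$E$-record} is a record containing a test labeled $E$. Auxiliary tests never enter the sets $H_i$, so every $E$-record is produced by a cap by $E$.

\begin{lemma}
\label{lem-records}
\begin{enumerate}
\item The tests of a record occupy disjoint cells. Every record produced in the run on $R$ is compatible with $R$.
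\item The result of capping a record $H$ by $A$ depends only on $H$ and $A$.
\item The sum of $w(H)^{1-\eps}$ over all records $H$ is at most $2 W_\eps$.
\item For each $E \in \mathcal E$, the $E$-records have total weight at most $\mu(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an iteration of the run on $R$, in which $A$ is picked. Call the tests created for bad-events in earlier iterations the \emph{past} tests. They occupy exactly the cells $(i,j)$ with $j < h(i)$, each once, while the new test occupies cells $(i,h(i))$. Each test passes on $R$, because its label was true when it was created. This gives (1).

Whenever two past tests involve a common variable, draw an edge from the older to the newer. Then $H_i$ consists of the latest past test involving $i$ together with its ancestors, and is empty if there is no such test. This follows by induction: the ancestors of a new test labeled $B$ are the latest tests involving the variables of $B$ and their ancestors, and these make up $\bigcup_{i \in \var(B)} H_i$.

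In particular, $H_i$ contains all past tests involving $i$. So just before the cap, $h(i)$ is the number of tests of $H$ involving $i$, for each $i \in \var(A)$. This gives (2).

Now let $H$ be any of the sets formed in lines \ref{line-init}--\ref{line-merge}. It induces a wdag $G$ with $w(G) = w(H)$. Moreover $G$ determines $H$: a test involving $i$ occupies the cell $(i,j)$, where $j$ is the number of its in-neighbors involving $i$, and all its in-neighbors lie in $H$.

We check that $G \in \mathfrak C_A$. Each sink is the latest test involving some $i \in \var(A)$, so (i) holds. Suppose $A$ is auxiliary. It is still unmarked, and auxiliary events have priority, so $A$ was false whenever a bad-event $B$ was picked earlier. The configuration at that time has positive probability, so (ii) holds.

Thus every record comes from a pair $(A,G)$ with $G \in \mathfrak C_A$. It is either the set determined by $G$, of weight $w(G)$, or the cap of that set by $A$, of weight $p(A) w(G)$. Summing over these pairs gives (3) and (4).
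\end{proof}

Let $K = (4 W_\eps/\delta)^{1/\eps}$, and call a record \emph{heavy} if its weight is at least $1/K$. By Lemma~\ref{lem-records}(3),
\begin{equation}
\label{eq-heavy}
\text{the number of heavy records is at most } 2 W_\eps K^{1-\eps} \leq K.
\end{equation}

\begin{lemma}
\label{lem-table}
Let $\mathcal L$ be a finite set of records, and let $\ell = \sum_{H \in \mathcal L} (1+|H|)$. Given $\mathcal L$ and $\delta$, we can find in $\poly(\ell) \, n \sigma T$ time a table $R$ such that:
\begin{enumerate}
\item Every member of $\mathcal L$ that is compatible with $R$ is heavy.
\item If $N_E(R)$ is the number of $E$-records in $\mathcal L$ compatible with $R$, then
$$
\sum_{E \in \mathcal E} c_E N_E(R) \leq (1+\delta) \sum_{E \in \mathcal E} c_E \, \mu(E).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Call $H \in \mathcal L$ \emph{rare} if the members of $\mathcal L$ of weight at most $w(H)$ have total weight at most $\delta/2$. Applying this to a rare record of largest weight, we see that the rare records have total weight at most $\delta/2$. Every other $H \in \mathcal L$ is heavy, since Lemma~\ref{lem-records}(3) gives
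$$
\frac{\delta}{2} < \sum_{H' \in \mathcal L : \, w(H') \leq w(H)} w(H') \leq w(H)^{\eps} \sum_{H' \in \mathcal L} w(H')^{1-\eps} \leq 2 W_\eps \, w(H)^\eps.
$$

Let $N(R)$ count the rare records compatible with $R$, and let $C(R) = \sum_E c_E N_E(R)$. For a random table we have $\bE[N] \leq \delta/2$, and $s := \bE[C] \leq \sum_E c_E \mu(E)$ by Lemma~\ref{lem-records}(4). Define
$$
\Phi(R) = N(R) + \frac{C(R)}{2s}.
$$
(If $s = 0$, then $C$ vanishes identically and we omit the second term.) Then $\bE[\Phi] \leq (1+\delta)/2$.

The function $\Phi$ depends on at most $\ell n$ cells, and any conditional expectation of it takes at most $\ell$ calls to the PEO. Fix these cells one at a time, each to a value that minimizes the conditional expectation of $\Phi$. Give all other cells a default value for their variable. The resulting table has $\Phi(R) \leq (1+\delta)/2 < 1$. Hence $N(R) = 0$, which gives (1), and $C(R) \leq (1+\delta) s$, which gives (2).
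\end{proof}

The full algorithm is now a single loop.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State $\mathcal L \gets \{ \emptyset \}$
\Loop
\State Choose a table $R$ for $\mathcal L$ by Lemma~\ref{lem-table}
\State Run Algorithm~\ref{alg-run} on $R$, stopping as soon as a merge or cap produces a record $H \notin \mathcal L$
\State If the run was stopped, add $H$ to $\mathcal L$; otherwise \Return its output $X$
\EndLoop
\end{algorithmic}
\caption{The deterministic algorithm}
\label{alg-main}
\end{algorithm}

\begin{theorem}[{\cite[Theorem 3.4]{harris}}]
\label{thm-main}
Given a PEO for $\mathcal B \cup \mathcal E$ with runtime $T$, and given $\delta \in (0,1)$, a $\delta$-good configuration can be found deterministically in time $(W_\eps/\delta)^{O(1/\eps)} n \sigma T$.
\end{theorem}

\begin{proof}
We use Algorithm~\ref{alg-main}. In any run, each record formed before the run is stopped belongs to $\mathcal L$ and is compatible with $R$. By Lemma~\ref{lem-table}(1), \emph{all these records are heavy}.

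A record that stops a run is therefore the union of two heavy records, or the cap of a heavy record by some $A \in \mathcal A$. Heaviness does not depend on $R$ or $\mathcal L$. So by (\ref{eq-heavy}) and Lemma~\ref{lem-records}(2), there are at most $K^2 + K |\mathcal A| \leq 2K^2$ such records over the whole algorithm. Each stops at most one run, since it then joins $\mathcal L$. Hence there are at most $2K^2+1$ runs.

Within a run, each completed iteration ends with a heavy record. These records are distinct, since each contains a test not created earlier in the run. So by (\ref{eq-heavy}) a run completes at most $K$ iterations.

It follows that some run returns a configuration $X$. By the loop condition of Algorithm~\ref{alg-run}, $X$ is good and every auxiliary event $E$ true on $X$ is marked. The iteration that marked $E$ produced an $E$-record that lies in $\mathcal L$ and is compatible with $R$, so $N_E(R) \geq 1$. By Lemma~\ref{lem-table}(2), $X$ is $\delta$-good.

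For the runtime, note that $\mathcal L$ has at most $2K^2+1$ members, each with at most $K+1$ tests. So choosing a table takes $\poly(K) \, n \sigma T$ time. We give each test a serial number when it is first seen, which costs $\poly(K) \, n$ per cap, and store records as sets of these numbers. An iteration of Algorithm~\ref{alg-run} then needs at most $|\mathcal A| \leq K$ calls to the PEO, and at most $n+1$ unions and look-ups costing $\poly(K)$ each. The total time is $\poly(K) \, n \sigma T$, and $K = (W_\eps/\delta)^{O(1/\eps)}$ because $W_\eps \geq 2$.
\end{proof}

The sequential corollaries and applications in \cite{harris} use this theorem only through its statement. We derive one of them, which contains Theorem~\ref{thm-intro} as the case $q = p$.

\begin{theorem}[{\cite[Theorem 3.7(4)]{harris}}]
Suppose $\mathcal B$ has a PEO with runtime $T$, and $p \leq q$, where $q^{1-\eps}$ satisfies Shearer's criterion. Then a good configuration can be found deterministically in time $\bigl( \frac{2m}{\eps \qmin} \bigr)^{O(1/\eps)} n \sigma T$.
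\end{theorem}

\begin{proof}
An isolated bad-event has probability below one. We make it false by conditional expectations on its own variables, and discard it. If any bad-events remain, we apply Theorem~\ref{thm-main} to them with $\mathcal E = \emptyset$, with $\delta = 1/2$ and with $\eps/2$ in place of $\eps$. Proposition~\ref{prop-W} bounds the runtime.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop-W}}
\label{app}

The argument is a variant of the concatenation argument in \cite[Proposition A.1]{harris}. Let $r = q^{1-\eps}$, and let $Z < \infty$ be the $w_r$-weight of the set of all wdags.

Each bad-event $B$ shares a variable with some $B' \neq B$. Distinct words in the letters $B, B'$ give distinct wdags, so $\sum_k (r(B) + r(B'))^k \leq Z$. Hence $q(B) + q(B') \leq r(B) + r(B') < 1$, and so $q(B) \leq 1 - \qmin$. The vector $x = q^{1-\eps/2} = q^{\eps/2} r$ therefore satisfies $x \leq \theta r$, where $\theta = 1 - \eps \qmin/2$.

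Fix $B$. For $t \geq 1$, let $a_t$ be the $w_r$-weight of the wdags with $t$ nodes and a single sink, labeled $B$. Given such wdags $G_1, \dots, G_k$, form a wdag from their disjoint union by directing every required new edge from the lower index to the higher.

This wdag determines the sequence $G_1, \dots, G_k$. Indeed, the sink of $G_j$ and its ancestors make up $G_1 \cup \dots \cup G_j$. The nodes labeled $B$ lie on one directed path, so this sink is the only one of them with exactly $jt - 1$ proper ancestors. Thus $a_t^k \leq Z$ for every $k$, which forces $a_t \leq 1$.

Adding a final node labeled $B$ maps $\mathfrak C_B$ injectively to the wdags with a single sink labeled $B$. Consequently
$$
\qmin \, w_x(\mathfrak C_B) \leq x(B) \, w_x(\mathfrak C_B) \leq \sum_{t \geq 1} \theta^t a_t \leq \frac{2}{\eps \qmin}.
$$
Since $p^{1-\eps/2} \leq x$, summing over $B$ gives $W_{\eps/2} \leq 2m/(\eps \qmin^2)$. \qed

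\begin{thebibliography}{99}

\bibitem{cgh} K. Chandrasekaran, N. Goyal, B. Haeupler. Deterministic algorithms for the Lov\'{a}sz Local Lemma. \emph{SIAM Journal on Computing} 42(6), 2013.

\bibitem{dfj} G. Dantzig, R. Fulkerson, S. Johnson. Solution of a large-scale traveling-salesman problem. \emph{Journal of the Operations Research Society of America} 2(4), 1954.

\bibitem{hh} B. Haeupler, D. G. Harris. Parallel algorithms and concentration bounds for the Lov\'{a}sz Local Lemma via witness DAGs. \emph{ACM Transactions on Algorithms} 13(4), 2017.

\bibitem{hss} B. Haeupler, B. Saha, A. Srinivasan. New constructive aspects of the Lov\'{a}sz Local Lemma. \emph{Journal of the ACM} 58(6), 2011.

\bibitem{harris} D. G. Harris. Deterministic algorithms for the Lov\'{a}sz Local Lemma: simpler, more general, and more parallel. arXiv:1909.08065; conference version in SODA 2022. Statement numbers refer to the extended arXiv version.

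\bibitem{harris-dist} D. G. Harris. New bounds for the Moser--Tardos distribution. \emph{Random Structures \& Algorithms} 57(1), 2020.

\bibitem{hsv} N. J. A. Harvey, P. Srivastava, J. Vondr\'{a}k. Computing the independence polynomial: from the tree threshold down to the roots. SODA 2018; arXiv:1608.02282.

\bibitem{ks} K. Kolipaka, M. Szegedy. Moser and Tardos meet Lov\'{a}sz. STOC 2011.

\bibitem{feasible} O. S. Mishra, D. Tsintsilidas. Feasible proofs of the Lov\'{a}sz Local Lemma. arXiv:2612.04782, 2026.

\bibitem{moser} R. A. Moser. A constructive proof of the Lov\'{a}sz Local Lemma. STOC 2009.

\bibitem{mt} R. A. Moser, G. Tardos. A constructive proof of the general Lov\'{a}sz Local Lemma. \emph{Journal of the ACM} 57(2), 2010.

\bibitem{shearer} J. B. Shearer. On a problem of Spencer. \emph{Combinatorica} 5(3), 1985.

\end{thebibliography}

\end{document}
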